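# The Price of Evading the Swampland de Sitter Obstruction with Horizon Entropy Corrections: A Sharp e-Fold Law and a Resummed Entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much single-field inflation a corrected horizon entropy can support when the potential obeys $M_{\rm Pl}|V_\phi|/V\ge c$ and the field travels at most $dM_{\rm Pl}$. For an increasing entropy with $n$ logarithmic and inverse-area corrections, we prove that the number of e-folds is at most $\lfloor (n+2)^2/4\rfloor\,d/c+1$ when $c\le2$. The coefficients and initial data are arbitrary, and slow roll is not assumed. At large $n$, the true maximum is asymptotic to $n^2(1-e^{-cd})/(4c^2)$. A recently proposed entropy with two corrections therefore allows at most five scalar-driven e-folds at $c=d=1$. We then show that shifting the area in those two corrections by a zero-point area removes the obstruction for every $c$ and $d$. The resulting model has arbitrarily long inflation on a steep exponential potential, followed by a permanent exit. It follows from a cuscuton action, which in the slow-roll approximation gives $n_s\simeq0.966$–$0.972$ and $r\sim10^{-7}$ at a benchmark point.

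## 1. Introduction

The Swampland de Sitter and Distance conjectures [1, 2] ask that a positive scalar potential be steep and that the field move only a short way. In reduced Planck units, $8\pi G=1$, their usual cosmological forms are

$$
\frac{|V_\phi|}{V}\ge c,\qquad \Delta\phi\le d, \tag{1}
$$

with $c$ and $d$ of order one. In General Relativity (GR) they leave room for about $d/c$ e-folds of single-field inflation, whereas 50–60 are needed [3, 4].

Additional Hubble friction can relax this conflict. It arises on branes [5–7], and Trivedi gave a slow-roll estimate of its effect for a general Friedmann equation [8]. Horizon thermodynamics is another source, since a change in the entropy–area relation changes the Friedmann equation [9, 10].

Baghbani [11] recently proposed that one logarithmic and one inverse-area correction suffice, in Unimodular Gravity (UG) coupled to nonlinear electrodynamics (NLED). That work represents (1) by $\epsilon\ge c^2/2$ and $N_e\lesssim d/\sqrt{2\epsilon}$, where $\epsilon=-\dot H/H^2$. Together, however, these imply $N_e\lesssim d/c$ for every entropy. It thus remains to find out how much entropy corrections can achieve when (1) is imposed on the potential and field themselves.

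We obtain three results. Put

$$
K_n=\left\lfloor\frac{(n+2)^2}{4}\right\rfloor ,
$$

and let $\mathcal N_n(c,d)$ be the supremum of the number of e-folds of accelerated expansion driven by one canonical scalar obeying (1). The supremum runs over all potentials, initial data and admissible entropies with $n$ corrections, as defined in Section 3.

**Result I.** If $c^2\le4K_n$, then $\mathcal N_n(c,d)\le K_nd/c+1$. For even $n$, the coefficient $K_n$ is optimal.

**Result II.** For fixed $c,d>0$ and $n\to\infty$,

$$
\mathcal N_n(c,d)=\frac{n^2}{4}\,\frac{1-e^{-cd}}{c^2}+O\!\left(n^{3/2}\sqrt{\ln n}\right). \tag{2}
$$

**Result III.** For any $c$, $d$ and $N_e$, a member of the entropy family (12) gives $N_e$ e-folds obeying (1), after which inflation ends and never resumes.

Sections 2–4 set up the matter sector, the entropy inequalities and the dynamical system. Section 5 proves the three results and computes the spectra. Section 6 treats limits and earlier work, and Section 7 concludes. Table 1 collects the notation.

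**Table 1.** Main symbols.

| Symbol | Definition | Role |
|---|---|---|
| $\mathcal F(y)$ | $4G\,dS_h/dA$ at $A=4\pi/y$, with $y=H^2$ | Correction factor |
| $\mathcal G(y)$ | $\int_0^y\mathcal F$ | Friedmann function |
| $g(y)$ | $\mathcal G(y)/y$ | Mean correction factor |
| $N$ | $\ln a$ | Time variable; a prime is $d/dN$ |
| $N_e$ | $\ln(a_f/a_i)$ | Duration of a stage |
| $\lambda$ | $-V_\phi/V$ | Slope of the potential |
| $x$ | $\dot\phi/\sqrt{2\rho_\phi}$ | Normalized velocity |

## 2. Unimodular Gravity and the Matter Sector

We consider an expanding, spatially flat FLRW universe containing a canonical scalar:

$$
\ddot\phi+3H\dot\phi+V_\phi=0,\qquad \rho_\phi=\tfrac12\dot\phi^2+V,\qquad V>0. \tag{3}
$$

With conserved matter, the unimodular constraint supplies an integration constant $\Lambda_{\rm UG}$ [12]. It enters exactly as a constant in $V$, and we include it there. Otherwise a positive $\Lambda_{\rm UG}$ would produce an everlasting de Sitter phase untested by (1).

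The slope cannot vanish, so we orient $\phi$ such that $\lambda\ge c$. We define $\Delta\phi=\int|\dot\phi|\,dt$. By (3), $\dot\phi$ can cross zero only upward. Hence $\Delta\phi$ equals the field range for monotonic motion and is at most twice that range otherwise.

Section 5.1 also allows separately conserved fluids with

$$
\rho_{\rm fl}\ge0,\qquad \rho_{\rm fl}+p_{\rm fl}\ge(1+w)\rho_{\rm fl},\qquad w>-1. \tag{4}
$$

The NLED fluid of [11] has $1+w_{\rm NLED}=4s/[3(2s-1)]>2/3$ for its power index $s>1/2$. Any mixture of that fluid and dust satisfies (4) with $w=-1/3$.

## 3. Horizon Entropy Corrections and Their Positivity Bounds

### 3.1. Entropies with Finitely Many Corrections

The apparent horizon has area $A=4\pi/H^2$. An entropy with $n$ corrections has the form

$$
S_h=\frac{A}{4G}+\alpha\ln\frac{A}{\ell_P^2}+\sum_{j=1}^{n-1}\gamma_j\left(\frac{\ell_P^2}{A}\right)^j, \tag{5}
$$

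with arbitrary real coefficients. Equivalently, $\mathcal F$ is any polynomial of degree at most $n$ with $\mathcal F(0)=1$.

We call the entropy *admissible* for a stage beginning at $H_i$ if $\mathcal F>0$ on $[0,H_i^2]$. This says that entropy increases with area all the way from inflation to low curvature. The condition $\mathcal F>0$ is also imposed in [11]. At a zero of $\mathcal F$, Eq. (14) below is singular unless $\rho+p=0$.

### 3.2. Three Consequences of Positivity

All arguments in this subsection lie in the admissible interval.

**The mean of $\mathcal F$.** We use two classical quadrature rules on $[0,1]$, both with positive weights [13].

- The Radau rule with $m+1$ nodes is exact through degree $2m$ and gives the node $0$ the weight $1/(m+1)^2$.
- The Lobatto rule with $m+2$ nodes is exact through degree $2m+1$ and gives that node the weight $1/[(m+1)(m+2)]$.

Dropping the other nodes and rescaling shows that a polynomial $P$ of degree at most $n$, nonnegative on $[0,y]$, satisfies

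$$
\int_0^yP\ge\frac{yP(0)}{K_n}. \tag{6}
$$

This inequality goes back to Lukács [14]. In particular,

$$
g(y)\ge 1/K_n. \tag{7}
$$

**The growth of $\mathcal G$.** Chebyshev's inequality states that a polynomial of degree at most $D$, bounded in modulus by one on $[-1,1]$, is at most the Chebyshev polynomial $T_D$ on $[1,\infty)$ [15]. Apply it to $2\mathcal G(y)/\mathcal G(H_f^2)-1$ on $[0,H_f^2]$. Since $T_D(2u^2-1)=2T_D(u)^2-1$, we obtain

$$
\frac{\mathcal G(H_i^2)}{\mathcal G(H_f^2)}\le T_{n+1}(H_i/H_f)^2,\qquad H_i\ge H_f. \tag{8}
$$

**A localized bound.** For large $n$, define

$$
\theta=\sqrt{\frac{\ln n}{n}},\qquad J=\left\lceil5\sqrt{n\ln n}\right\rceil,\qquad
\frac1{\widetilde K}=\frac1{K_{n+J}}-\frac{(n+1)^2}{n^5}. \tag{9}
$$

Then $\widetilde K=(n^2/4)[1+O(\theta)]$.

Suppose that $g(Y)\le1$. Markov's inequality bounds the derivative of a degree-$D$ polynomial on $[0,Y]$ by $2D^2/Y$ times its maximum modulus [15]. Applied to $\mathcal G-\mathcal G(Y)/2$, it gives $\mathcal F\le(n+1)^2$ on that interval.

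Given $0<y\le Y$, set $Y_1=\min(Y,y/\theta)$, so that $\theta Y_1\le y\le Y_1$. We insert a rapidly decreasing polynomial, as is customary in estimating Christoffel functions. Applying (6) to $\mathcal F(u)(1-u/Y_1)^J$ on $[0,Y_1]$ and splitting the integral at $y$ gives

$$
\frac{Y_1}{K_{n+J}}\le\mathcal G(y)+Y_1(n+1)^2(1-\theta)^J. \tag{10}
$$

Since $(1-\theta)^J\le n^{-5}$, it follows that

$$
\mathcal G(y)\ge\frac{\min(Y,y/\theta)}{\widetilde K},\qquad 0<y\le Y. \tag{11}
$$

### 3.3. Resummation by a Zero-Point Area

Path-integral duality suggests adding a fixed zero-point value to squared lengths [16]. Related entropies have been studied in cosmology [17]. Applying such a shift to the two corrections of [11] gives

$$
S_h=\frac{A}{4G}+\alpha\ln\frac{A+A_*}{\ell_P^2}+\gamma\frac{\ell_P^2}{A+A_*},
\qquad
\alpha=-\frac{(1-\delta)A_*}{2G},\quad
\gamma=-\frac{(1-\delta)A_*^2}{4G\ell_P^2}, \tag{12}
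$$

where we have chosen the coefficients in terms of $A_*>0$ and $0<\delta<1$. Write $A_*=4\pi/H_*^2$ and $\xi=H^2/H_*^2$. Then

$$
\mathcal F=\delta+\frac{1-\delta}{(1+\xi)^2},\qquad
g=\delta+\frac{1-\delta}{1+\xi}. \tag{13}
$$

*Physical Remark:* This entropy increases at every area. Its large-area expansion has the form (5) with infinitely many terms, which is why $g$ can fall below the bound (7) for any given $n$.

## 4. Modified Friedmann Equations and Phase-Space Variables

### 4.1. Friedmann Equations from the First Law

Following [9, 10], equate the heat flux $A(\rho+p)$ to $T_h\dot S_h$, with $T_h=H/2\pi$. Using $\dot A=-2A\dot H/H$ and energy conservation gives

$$
2\mathcal F\dot H=-(\rho+p),\qquad \rho=3\mathcal G(H^2)=3gH^2. \tag{14}
$$

The integration constant is the one already included in $V$. For $n=2$, the relation between $\mathcal F$ and the entropy coefficients differs in signs and numerical factors from that in [11]. Our bounds allow arbitrary coefficients and cover both versions.

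### 4.2. The Exact Dynamical System

Let $h=\rho_\phi/\rho\in(0,1]$. Since $V=\rho_\phi(1-x^2)>0$, we have $|x|<1$. Equations (3) and (14) become

$$
(\ln\rho_\phi)'=-6x^2,\qquad
\phi'=\sqrt{6gh}\;x,\qquad
x'=3(1-x^2)\left(\lambda\sqrt{gh/6}-x\right). \tag{15}
$$

For a scalar alone with constant $\lambda$, define $z=x/(\lambda\sqrt{g/6})$. Slow roll corresponds to $z=1$. Using $(\ln g)'=2\epsilon-6x^2$, we find

$$
\phi'=\lambda gz,\qquad
\epsilon=\frac{3gx^2}{\mathcal F},\qquad
z'=3(1-x^2)(1-z)+z(3x^2-\epsilon). \tag{16}
$$

*Physical Remark:* The distance travelled per e-fold is controlled by the mean $g$. A small value of $\mathcal F$ at a single curvature does not slow the field.

## 5. Swampland Constraints and the Duration of Inflation

### 5.1. An Exact Bound at Finite Order

Consider any expanding stage on which $\lambda\ge c$ and $g\ge1/K$, where $c^2\le4K$. The entropy need not have the form (5). Put $x_c=c/\sqrt{6K}\le\sqrt{2/3}$, and let $u=\operatorname{artanh}\bar x$, where $\bar x$ is $x$ clipped to $[-x_c,x_c]$.

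We claim that, almost everywhere,

$$
\sqrt h\,|x|\ge x_c(2h-1)-\tfrac13u'. \tag{17}
$$

Where $|x|\ge x_c$, we have $u'=0$ almost everywhere, and (17) follows from $\sqrt h\ge2h-1$. Where $|x|<x_c$, Eq. (15) gives $u'\ge3(x_c\sqrt h-x)$. Hence

$$
\sqrt h\,|x|\ge x-(1-\sqrt h)x_c\ge x_c(2\sqrt h-1)-\tfrac13u',
$$

which again implies (17).

Now integrate, using $|\phi'|\ge\sqrt{6h/K}\,|x|$:

$$
\Delta\phi\ge\frac cK\left[N_e-2\int(1-h)\,dN-\frac{2\operatorname{artanh}x_c}{3x_c}\right].
$$

The last fraction increases with $x_c$ and is below $0.94$ at $x_c=\sqrt{2/3}$. Therefore

$$
N_e\le\frac{K\Delta\phi}{c}+1+2\int(1-h)\,dN. \tag{18}
$$

For a scalar alone, $h=1$. With (7), this proves the inequality in **Result I**:

$$
\boxed{\;\mathcal N_n(c,d)\le K_n\frac dc+1\;} \tag{19}
$$

The fluid term can also be bounded. Equation (4) gives $(\ln\rho)'\le-3(1+w)(1-h)$. Combining this with (8) and (18), we obtain

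$$
N_e\le K_n\frac dc+1+\frac{4}{3(1+w)}\ln T_{n+1}(H_i/H_f). \tag{20}
$$

With no scalar and $\Lambda_{\rm UG}=0$, Eqs. (4) and (8) give directly

$$
N_e\le\frac{2}{3(1+w)}\ln T_{n+1}(H_i/H_f). \tag{21}
$$

*Physical Remark:* At fixed order $n$, a fluid can add many e-folds only if $H$ falls by a large factor.

### 5.2. The Upper Bound at Large Order

From now on the scalar is the only matter field. Equation (19) ignores the decrease of $\rho$ as the field rolls. Including that decrease gives the sharp constant.

Fix $c,d$ and take $n$ large. If $g>1/n$ throughout the stage, (18) gives $N_e\le nd/c+1$. Otherwise, let $Y$ be the value of $H^2$ at the first instant when $g\le1/n$. Since $H$ is nonincreasing, the stage divides into three consecutive parts, some possibly empty.

**Early part, $H^2>Y$.** Here $g>1/n$, so the duration is at most $nd/c+1$.

**Late part, $H^2<\theta Y$.** Equation (11) gives $g\ge1/(\theta\widetilde K)$. The duration is at most $\theta\widetilde Kd/c+1$.

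**Middle part, $\theta Y\le H^2\le Y$.** Define $\hat g=\rho/(3Y)$ and $\hat z=x/(c\sqrt{\hat g/6})$. By (11) and the monotonicity of $\mathcal G$,

$$
1/\widetilde K\le\hat g\le\min(g,1/n).
$$

Equation (15) then gives

$$
(1/\hat g)'=c^2\hat z^2,\qquad
|\phi'|\ge c\hat g|\hat z|,\qquad
\hat z'\ge3(1-x^2)(1-\hat z)+3x^2\hat z. \tag{22}
$$

For $|\hat z|\le1$ we have $x^2\le c^2/(6n)\le1/3$, and so $3x^2\hat z\ge-(1-\hat z)/2$. It follows that $\hat z'\ge\frac32(1-\hat z)$. The band $|\hat z|<1-\theta$ is therefore visited at most once, for at most $\frac23\ln(2/\theta)$ e-folds.

Let $E$ be the rest of the middle part, with total duration $N_E$, and put $c_\theta=(1-\theta)c$. Let $\tau$ be the time in $E$ that remains after a given instant. The function $1/\hat g$ never decreases, grows at rate at least $c_\theta^2$ on $E$, and ends no higher than $\widetilde K$. Thus $0<1/\hat g\le\widetilde K-c_\theta^2\tau$, and

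$$
d\ge\int_0^{N_E}\frac{c_\theta\,d\tau}{\widetilde K-c_\theta^2\tau}
\quad\Longrightarrow\quad
N_E\le\widetilde K\,\frac{1-e^{-c_\theta d}}{c_\theta^2}.
$$

Adding all the contributions and using (9) yields

$$
\mathcal N_n(c,d)\le\frac{n^2}{4}\frac{1-e^{-cd}}{c^2}+O(n^2\theta). \tag{23}
$$

### 5.3. Entropies That Attain the Bound

Take $n=2m$, so that $K_n=(m+1)^2$, and assume

$$
\mu\equiv\frac{c^2e^{cd}}{6K_n}<\frac1{12}.
$$

In terms of Legendre polynomials $P_j$, define

$$
R(y)=\frac1{(m+1)^2}\sum_{j=0}^m(2j+1)P_j(1-2y).
$$

Orthogonality and $P_j(\pm1)=(\pm1)^j$ give

$$
R(0)=1,\qquad \int_0^1R^2=R(1)^2=\frac1{K_n}.
$$

They also give $\int_0^1RP=P(0)/K_n$ whenever $\deg P\le m$. Thus $R$ is the degree-$m$ orthogonal polynomial for the weight $y$ on $[0,1]$. All its zeros lie in $(0,1)$, so $R^2$ is nondecreasing for $y\ge1$.

Measure $H^2$ and $\rho$ in units of an arbitrary reference value of $H^2$, and choose

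$$
\mathcal F=\frac{R^2+\nu}{1+\nu},\qquad \nu>0. \tag{24}
$$

This is admissible everywhere, and $g(1)=\mathcal F(1)\equiv g_1$ tends to $1/K_n$ as $\nu\to0$. Monotonicity of $\mathcal F$ then gives $g\le\mathcal F$ for $y\ge1$. Take $\nu$ small enough that $\mu_1=c^2e^{cd}g_1/6<1/12$.

Let $V\propto e^{-c\phi}$. Start with $z=1$ and $\rho=3g_1e^{cd}$, and stop at $y=1$, where $\rho=3g_1$. During this stage $g\le g_1e^{cd}$, so

$$
x^2\le\mu_1z^2,\qquad 0\le\epsilon\le3x^2.
$$

The last term of (16) is nonnegative for $z>0$, which keeps $z\ge1$. At $z=1+2\mu_1$, the same equation gives

$$
\tfrac13z'\le-2\mu_1+\mu_1(1+2\mu_1)^2(1+4\mu_1)<0.
$$

Hence $1\le z\le1+2\mu_1$. The expansion is accelerated throughout, since $\epsilon\le3\mu_1(1+2\mu_1)^2<1$.

Finally, (15) gives

$$
\frac{d\ln\rho}{d\phi}=-cz,\qquad
\left(\frac3\rho\right)'=\frac{c^2z^2}{y}\le c^2(1+2\mu_1)^2.
$$

The first relation implies $\Delta\phi\le d$. The second bounds the duration from below, because $3/\rho$ increases by $(1-e^{-cd})/g_1$. Letting $\nu\to0$, we find

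$$
\boxed{\;\mathcal N_n(c,d)\ge\frac{K_n(1-e^{-cd})}{c^2(1+2\mu)^2}\qquad(n\text{ even})\;} \tag{25}
$$

For odd $n$, use $\mathcal N_n\ge\mathcal N_{n-1}$. Equations (23) and (25) prove **Result II**. At fixed even $n$ and fixed $d$, the right side of (25) is asymptotic to $K_nd/c$ as $c\to0$. This proves the optimality stated in Result I.

**Table 2.** Number of corrections for 60 e-folds at $d=1$.

| $c$ | Necessary, from (19) | Sufficient, from (25) |
|---|---|---|
| $1$ | 14 | 18 |
| $\sqrt2$ | 17 | 24 |
| $2$ | 20 | 34 |

Table 2 concerns duration alone. The next two subsections also provide an exit and a spectrum.

### 5.4. Inflation and Its Exit with the Resummed Entropy

Take the entropy (12) and $V=V_0e^{-\lambda\phi}$, with

$$
\lambda\ge2,\qquad 0<\delta<2/\lambda^2.
$$

Consider any solution that initially has $\epsilon<1$ and $3/4\le z\le1$. Using (13), define

$$
v=\frac{\mathcal F}{g^2}-1=\frac{\delta(1-\delta)\xi^2}{(1+\delta\xi)^2},\qquad
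b=\frac1{1+\delta\xi},\qquad
q=1-\frac{\mathcal F}{g}=(1-g)b.
$$

Here $0<q<b<1$, and $v$ increases with $\xi$ toward $1/\delta-1$. Equation (16) becomes

$$
\epsilon=\frac{\lambda^2z^2}{2(1+v)},\qquad
\xi'=-2\epsilon\xi,\qquad
v'=-4\epsilon bv, \tag{26}
$$

$$
z'=(3-\epsilon+\epsilon q)(1-z)-\epsilon qz. \tag{27}
$$

**The trapping region.** At $z=0$ we have $z'>0$, and at $z=1$ we have $z'<0$. Thus $0<z\le1$ at all later times. At $z=3/4$,

$$
z'=\tfrac14(3-\epsilon-2\epsilon q)>0\qquad\text{if }\epsilon\le1,
$$

so $z\ge3/4$ throughout inflation.

**Inflation ends.** While $\epsilon\le1$, Eq. (26) gives $1+v\ge9\lambda^2/32\ge9/8$, and hence $\delta\xi^2\ge v\ge1/8$. It also gives $\epsilon\ge9\lambda^2\delta/32$, so $\xi$ decreases at least exponentially. Both statements cannot hold forever, and $\epsilon$ reaches one in finite time.

**The exit is permanent.** At any point with $\epsilon=1$,

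$$
\frac{\epsilon'}2=(2+q)\left(\frac1z-1\right)-q+\frac{2bv}{1+v}
>(2+q)\left(\frac1z-1\right)-q\,\frac{1-v}{1+v}.
$$

For $v\ge1$, the last expression is nonnegative. For $v<1$, put $\kappa=\sqrt{2/(1+v)}\in(1,\sqrt2)$. Then $1/z=\lambda\kappa/2\ge\kappa$, and that expression is at least

$$
(2+q)(\kappa-1)-q(\kappa^2-1)=(\kappa-1)(2-q\kappa)>0.
$$

So $\epsilon$ can cross one only upward, and inflation never resumes.

**The duration is unbounded.** At the exit, $v\le\lambda^2/2-1<1/\delta-1$. This bounds the final value $\xi_f$ independently of the initial data. All sufficiently large $\xi_i$ give $\epsilon<1$ initially, and $N_e\ge\frac12\ln(\xi_i/\xi_f)$ grows without limit.

**The excursion is small.** Let $N_*$ count e-folds backward from the exit. During inflation,

$$
\frac{d(\delta\xi^2)}{dN_*}=4\epsilon\delta\xi^2\ge4\epsilon v
=2\lambda^2z^2-4\epsilon\ge\frac98\lambda^2-4\ge\frac{\lambda^2}{8}.
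$$

Therefore $\delta\xi^2\ge\lambda^2N_*/8$, and

$$
\phi'=\lambda gz\le\lambda(\delta+1/\xi)\le\lambda\delta+\sqrt{8\delta/N_*}.
$$

Integrating over the last $N_e$ e-folds gives

$$
\boxed{\;\Delta\phi\le\lambda\delta N_e+\sqrt{32\,\delta N_e}\;} \tag{28}
$$

Given $c$, $d$ and $N_e$, choose $\lambda=\max(2,c)$ and then $\delta$ sufficiently small. This proves **Result III**. For example, $\lambda=2$ and $\delta=10^{-6}$ give 60 e-folds with $\Delta\phi<0.05$.

### 5.5. Covariant Action and Observational Signatures

The first law fixes only the background, so we need an action to compute perturbations. A cuscuton modifies the Friedmann equation without adding a propagating mode [18]. Consider

$$
I=\int d^4x\sqrt{-\det g_{\mu\nu}}\left[\frac{\mathcal R}2+\sqrt{-(\partial\chi)^2}-U(\chi)-\frac12(\partial\phi)^2-V(\phi)\right], \tag{29}
$$

where $\mathcal R$ is the Ricci scalar. For $\dot\chi<0$, its background equations are

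$$
3H^2=\rho+U,\qquad 2\dot H=\dot\chi-\dot\phi^2,\qquad U_\chi=3H.
$$

Define $U$ parametrically by

$$
\chi=2\int_0^H[1-\mathcal F(u^2)]\,du,\qquad U=3[H^2-\mathcal G(H^2)]. \tag{30}
$$

For (13), $\chi$ increases strictly with $H$, so $U$ is well defined. Substitution verifies $U_\chi=3H$ and reproduces (14) exactly. Tensor modes have the GR action. In particular, the Planck mass used in (1) normalizes the graviton at all times.

**The slow-roll background.** The rest of this subsection uses the slow-roll approximation, in the range $1\ll N_*\ll1/(\lambda^2\delta)$. Equation (27) gives $1-z=O(\epsilon)$ once initial transients have decayed. Then $dv/dN_*=b(2\lambda^2z^2-4\epsilon)$ gives $v\simeq2\lambda^2N_*$. With $\epsilon_\phi=\phi'^2/2=\epsilon\mathcal F$, we obtain

$$
\epsilon\simeq\frac1{4N_*},\qquad
\epsilon_\phi\simeq\frac{\delta}{4N_*},\qquad
H^4\simeq\frac{2\lambda^2N_*}{\delta}H_*^4. \tag{31}
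$$

The relative corrections are $O(\ln N_*/N_*)$ and $O(\lambda\sqrt{\delta N_*})$.

**Scalar perturbations.** Put $\sigma=\epsilon-\epsilon_\phi$ and $Q=k^2/(aH)^2$. Boruah, Kim and Geshnizjani [19, Eq. (A.5)] derived the quadratic action for the curvature perturbation $\zeta$ on slices of uniform $\phi$. In our variables it is

$$
I_2=\int dN\frac{d^3k}{(2\pi)^3}\,a^3H\left[\epsilon_\phi|\zeta'|^2-\epsilon Q|\zeta|^2+\frac{\sigma|Q\zeta+\epsilon_\phi\zeta'|^2}{Q+\epsilon_\phi(3-\sigma)}\right]. \tag{32}
$$

During inflation $0<\sigma<1$, so the kinetic coefficient is positive at every $k$. As $Q\to\infty$, the sound speed tends to one. There is thus no ghost or short-wavelength gradient instability.

Introduce

$$
\Pi=\zeta'+\frac{\sigma(Q\zeta+\epsilon_\phi\zeta')}{Q+\epsilon_\phi(3-\sigma)},\qquad
W=\frac{Q}{Q+3\epsilon_\phi}.
$$

The exact mode equations following from (32) are

$$
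\begin{aligned}
\zeta'&=-\sigma W\zeta+\left[1-\tfrac13\sigma(1-W)\right]\Pi,\\
\Pi'&=-\left(3-\epsilon+\epsilon_\phi'/\epsilon_\phi-\sigma W\right)\Pi-W(Q+3\epsilon)\zeta .
\end{aligned} \tag{33}
$$

Near horizon crossing $W\simeq1$. At leading order, (33) reduces to $\zeta''+3\zeta'+Q\zeta=0$, and the Bunch–Davies state gives the known power $H^2/(8\pi^2\epsilon_\phi)$ [20, 21].

The mode does not freeze immediately, however. The function $W$ stays near one until $Q\simeq3\epsilon_\phi$, which takes a further

$$
L\simeq\frac12\ln\frac1{3\epsilon_\phi}\simeq\frac12\ln\frac{4N_*}{3\delta}
$$

e-folds. A logarithmic correction of this kind was noted in [21]. Since $\delta$ is small, we retain it, assuming $N_*-L\gg1$.

Outside the horizon, the source $Q\zeta$ decays rapidly and is already accounted for by the leading solution. The remaining first-order terms give $\Pi'+3\Pi\simeq-3\epsilon W\zeta$. Hence

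$$
\Delta\ln\zeta\simeq-\int(\epsilon+\sigma)W\,dN.
$$

Using $\sigma\simeq\epsilon$ and (31), this multiplies the power by $(N_*-L)/N_*$. Once $W\ll1$, $\Pi$ decays and $\zeta$ is conserved.

With the tensor power $2H^2/\pi^2$, and with $H$ and $N_*$ evaluated at horizon crossing, we obtain

$$
\mathcal P_\zeta\simeq\frac{H^2(N_*-L)}{2\pi^2\delta},\qquad
n_s\simeq1-\frac1{2N_*}-\frac1{N_*-L},\qquad
r\simeq\frac{4\delta}{N_*-L}. \tag{34}
$$

**Table 3.** Values of (34) for $\lambda=2$ and $\delta=10^{-6}$. Omitted terms change $n_s$ by an amount of order $10^{-3}$.

| $N_*$ | $n_s$ | $r$ |
|---|---|---|
| 50 | 0.966 | $1\times10^{-7}$ |
| 55 | 0.969 | $9\times10^{-8}$ |
| 60 | 0.972 | $8\times10^{-8}$ |

At $N_*=55$, the tilt lies within two standard deviations of both the Planck value $0.9649\pm0.0042$ [22] and the combined Planck, ACT, lensing and BAO value $0.9743\pm0.0034$ [23]. The bound $r<0.036$ [24] is satisfied. Setting $\mathcal P_\zeta=2.1\times10^{-9}$ gives $H\simeq3\times10^{-8}$ and $H_*\simeq2\times10^{-10}$ in Planck units.

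## 6. Limiting Cases and Relation to Earlier Work

### 6.1. Limiting Cases

**Case I: General Relativity.** With no corrections, $K_0=1$. Equation (19) gives $N_e\le d/c+1$ for $c\le2$, an exact form of the familiar estimate.

**Case II: Two corrections.** For the entropy of [11], $K_2=4$. At $c=d=1$, a scalar alone gives at most five e-folds, whatever the coefficients. With dust and NLED added, (20) and $T_3(u)\le4u^3$ show that 50 e-folds require $H_i/H_f>10^3$. With those fluids alone and $\Lambda_{\rm UG}=0$, (21) requires $H_i/H_f>10^7$. None of these cases gives a long stage of nearly constant $H$.

**Case III: Limits of the resummed entropy.** For $\xi\ll1$, Eq. (13) returns to GR. For $\delta\xi\gg1$, it gives $\mathcal F\simeq g\simeq\delta$ and $\epsilon\simeq\lambda^2\delta/2$. This is the cuscuton power-law solution of Ito et al. [20].

### 6.2. Comparison with Previous Works

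**Modified Friedmann equations and the Swampland.** The closest precursor of (18) is Trivedi's slow-roll estimate [8], which in our notation is $N_e\simeq\Delta\phi/(\lambda g)$. It places no restriction on $g$. We replace it by an inequality valid for all initial data, bound $g$ through positivity, and determine the asymptotic optimum.

**Steep and higher-curvature inflation.** Inflation on a steep potential that stops when extra friction disappears is due to Copeland, Liddle and Lidsey [5]. Its use against the Swampland bounds appears in [6, 7]. Higher-curvature Friedmann equations support fluid-driven inflation [25] and small field excursions [26]. Equations (19)–(21) apply to any such theory whose Friedmann function is an increasing polynomial in $H^2$ with a GR limit.

**Cuscuton inflation.** The action, its quadratic expansion and the suppression of $r$ come from [18–21]. The power-law solution of [20] never ends, while Channuie, Karwan and Sangtawee [27] study the exit with a quadratic inflaton potential. Our model has a proved permanent exit with an arbitrarily large constant slope and an arbitrarily small excursion.

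**Entropic inflation.** Liravi, Sheykhi and Luciano [28] use a plateau potential and adopt the GR spectral formulae as a prescription. De Cesare, Gubitosi and Kushwaha [29] compute spectra for a logarithmic correction from field equations with no known covariant action. Here the background and the spectra follow from one action.

## 7. Conclusions

An increasing horizon entropy with $n$ corrections raises the Swampland bound on single-field inflation by a factor of at most about $n^2/4$. The maximal duration is asymptotically $n^2(1-e^{-cd})/(4c^2)$. Two corrections cannot give the evasion proposed in [11]: at $c=d=1$, sixty e-folds require at least fourteen, and eighteen suffice. The shifted entropy (12) achieves that evasion for every $c$ and $d$, with a permanent exit.

Results I–III concern the exact homogeneous equations. They assume one canonical inflaton and the gradient form of the de Sitter conjecture. They do not address multifield motion [30] or the Hessian alternative of the refined conjecture [31]. The spectra (34) are slow-roll results specific to the action (29), in which we impose the conjectures on the inflaton and not on the nonpropagating cuscuton.

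The entropy (12) remains phenomenological. Small $\delta$ requires a tuning of its coefficients, and the benchmark amplitude requires $|\alpha|\sim4\times10^{21}$, so $A_*$ is far above the Planck area. We have not derived that scale microscopically or modelled reheating, which would fix $N_*$.
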